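\documentclass[12pt]{article}
\usepackage{amsmath}
\title{\Large\bf Pole Dominance in B Decays and Unitarity Bounds on Strong Coupling Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pole-dominance relation between a B decay form factor and a strong coupling constant is replaced by an exact inequality. It limits the error of the extraction by a moment of the current correlator and an integral over the P-wave cross section. All inelastic channels are included, and the standard dispersive bound is a special case. If the cross section below 6 GeV obeys an explicit upper limit, four form factor values confine $g_{B^*B\pi}$ to an interval 18 times narrower than the standard bound allows. For $g_{B_s^*BK}$ the factor is 2.8. For massless pions and many colours, the Adler--Weisberger sum rule and the mass of the first excited vector meson replace the assumed limit. Both couplings are evaluated with lattice form factors and compared with other determinations.
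\end{abstract}

\section{Introduction}

The strong couplings of B mesons to light mesons enter heavy flavour physics in several places. First, they fix the nearest pole of the form factors that govern semi-leptonic and factorized non-leptonic decays. Second, they set the size of the chiral logarithms in lattice calculations. Last, $B^*\to B\pi$ and $B_s^*\to BK$ are kinematically forbidden, so these couplings must be obtained indirectly.

Kramer and L\"u \cite{KL} described two-body non-leptonic decays with one pole per form factor and obtained $g_{B^*B\pi}=11.1$, $g_{B_s^*BK}=11.7$ and $g_{B_c^*BD}=13.7$. They left out the higher states, whose unknown couplings would have prevented the extraction. Later extrapolations to the pole used more flexible functions \cite{LSY,Bec}, and the outcome depends on the function chosen. Light-cone sum rules \cite{KMWW,Wang} and direct lattice calculations \cite{ALPHA,RBC} give values of $g_{B^*B\pi}$ that differ by almost a factor of two. For $g_{B_s^*BK}$ there are sum rule estimates \cite{CRB}.

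The best control of the higher states that needs no parametrization is the dispersive bound \cite{BGL}, which Lellouch \cite{Lel} applied to $g_{B^*B\pi}$. Its present form is the dispersive matrix method \cite{DM,MSV}, reviewed and extended in \cite{Gub}. It works well in the semi-leptonic region but is very weak at the pole. We shall see that it leaves a range of more than $\pm300\%$ for $g_{B^*B\pi}$ even when four form factor values are known exactly. It can be strengthened if the phase is known on an elastic part of the cut \cite{Cap,CGL}, but for $B\pi$ the $B^*\pi$ channel opens only 45 MeV above threshold.

In this work we derive a stronger bound that needs neither the phase nor elasticity. The Schwarz inequality between an absorptive part, a spectral function and a cross section goes back to Drell and Zachariasen \cite{DZ}. Its matrix form is the basis of the form factor bootstrap \cite{KKP}, recently applied to the pion form factor at large $N$ \cite{AKR}. That the Adler--Weisberger sum rule restricts the excited poles in $B\to\pi$ was noted in \cite{BK}. Our contribution is to combine this positivity with form factor values into a closed two-sided bound on the coupling, and to construct kernels that make the bound numerically useful.

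In section 2 we derive the inequality for $B\to\pi$ and evaluate $g_{B^*B\pi}$. Section 3 treats $B\to K$ and the limit of many colours. Section 4 summarizes the results and their limitations.

\section{The $B\to\pi$ form factor and the $B^*B\pi$ coupling}

We use the notation of \cite{KL}. The factorized amplitude for $\bar B^0\to\pi^+\pi^-$ is proportional to $f_\pi F_0(m_\pi^2)\simeq f_\pi F_1(0)$, where $F_1$ is the vector form factor, often called $f_+$. Near $s=t_*\equiv m_{B^*}^2$,
\begin{equation}\label{res}
F_1(s)\simeq\frac{R}{t_*-s},\qquad R=g_{B^*B\pi}\,m_{B^*}f_{B^*}.
\end{equation}
This coupling is half of the one used in \cite{LSY,KMWW}. The chiral coupling is $\hat g=g_{B^*B\pi}f_\pi/\sqrt{m_Bm_{B^*}}$, with $f_\pi=0.1302$ GeV. Pole dominance sets $R=t_*F_1(0)$. We shall use instead a combination
\begin{equation}\label{est}
\hat R=\sum_{i=1}^n a_iF_1(t_i),\qquad t_i<t_*,
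\end{equation}
and bound $|R-\hat R|$.

We assume the usual analytic properties. $F_1$ is real-analytic in the plane cut from $t_+$ to infinity, apart from the pole (\ref{res}). It is continuous up to the cut and bounded at infinity. Here $t_\pm=(m_B\pm m_\pi)^2$. Let $\Pi(s)$ multiply $q^\mu q^\nu-q^2g^{\mu\nu}$ in the correlator of $\bar u\gamma^\mu b$, and define
\begin{equation}\label{chi}
\chi=\frac1\pi\int_{t_+}^\infty\frac{ds}{s^2}\,{\rm Im}\,\Pi(s),\qquad
w(s)=\frac{n_I}{48\pi}\,\frac{[(s-t_+)(s-t_-)]^{3/2}}{s^5},
\end{equation}
with the isospin factor $n_I=3/2$. The $B\pi$ states contribute $s^2w|F_1|^2$ to ${\rm Im}\,\Pi$ \cite{BGL,Gub}. The standard bound uses only that this cannot exceed ${\rm Im}\,\Pi$.

To go further, consider all states of mass $\sqrt s$ with $J^P=1^-$ and the flavour of the current. The current creates a state $|V\rangle$ with $\langle V|V\rangle={\rm Im}\,\Pi(s)$. The incoming and outgoing P-wave $B\pi$ states are unit vectors with
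\begin{equation}\label{gram}
\langle{\rm out}|V\rangle=s\sqrt w\,F_1,\qquad
\langle{\rm in}|V\rangle=s\sqrt w\,F_1^*,\qquad
\langle{\rm out}|{\rm in}\rangle=S .
\end{equation}
Here $F_1=F_1(s+i0)$, and $S(s)$ is the elastic S-matrix element for $I=1/2$, $J=1$, so that $|S|\le1$. For a complex number $h$ we form $|\psi\rangle=h^*|{\rm out}\rangle-h|{\rm in}\rangle$. From (\ref{gram}),
\[
\langle\psi|V\rangle=2is\sqrt w\,{\rm Im}(hF_1),\qquad
\langle\psi|\psi\rangle=2|h|^2-2\,{\rm Re}(h^2S).
\]
The Schwarz inequality therefore gives
\begin{equation}\label{local}
[{\rm Im}(hF_1)]^2\le\frac{{\rm Im}\,\Pi}{s^2}\;\frac{|h|^2-{\rm Re}(h^2S)}{2w}.
\end{equation}
No intermediate state has been dropped.

We now let $h$ be a real-analytic function in the same cut plane. Its only poles are simple poles at the $t_i$, with residues $a_i$. We require that $h(t_*)=1$, that $h$ falls faster than $1/s$, and that its singularities on the cut are integrable. The product $hF_1$ has the residues $a_iF_1(t_i)$ and $-R$, and the circle at infinity does not contribute. Cauchy's theorem gives
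\begin{equation}\label{cauchy}
\hat R-R=\frac1\pi\int_{t_+}^\infty ds\,{\rm Im}(hF_1).
\end{equation}
We insert (\ref{local}) and apply the Schwarz inequality to the integral. This yields our main result,
\begin{equation}\label{main}
(R-\hat R)^2\le\frac{\chi}{\pi}\int_{t_+}^\infty ds\,\frac{|h|^2-{\rm Re}(h^2S)}{2w}.
\end{equation}

The integrand never exceeds $|h|^2/w$. Where $h$ is real it equals $h^2\tau/w$, with
\begin{equation}\label{tau}
\tau(s)=\frac{1-{\rm Re}\,S}{2}=\frac{k^2\sigma_P}{12\pi}.
\end{equation}
Here $k$ is the centre-of-mass momentum and $\sigma_P$ is the total cross section in this partial wave. The standard bound is weak because $w$ is very small near threshold, and there $\tau$ is small as well. We therefore want a kernel that is real up to some $s_c\ge t_+$.

To construct it we set $u=\sqrt{s_c-s}$ with ${\rm Re}\,u\ge0$. We write $u_*,u_\pm,u_i$ for its values at $t_*,t_\pm,t_i$ and define
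\begin{equation}\label{aux}
\begin{gathered}
z=\frac{u-u_*}{u+u_*},\qquad b(u)=\prod_{i=1}^n\frac{u_i-u}{u_i+u},\\
o(u)=\sqrt{\frac{n_I}{48\pi}}\;\frac{[(u+u_+)(u+u_-)]^{3/2}}{(u+\sqrt{s_c})^5}.
\end{gathered}
\end{equation}
With a real parameter $\beta$ the kernel is
\begin{equation}\label{kernel}
h(s)=C\,\frac{o(u)\,(1+\beta z)}{\sqrt u\,(u+u_*)\,b(u)},\qquad
C=\frac{2u_*^{3/2}\,b(u_*)}{o(u_*)}.
\end{equation}
It is real for $s<s_c$ and equals one at $t_*$. It falls like $|s|^{-7/4}$ and is at most as singular as $|s-s_c|^{-1/4}$ on the cut, so it is admissible. Since $s-t_i=u_i^2-u^2$, its residues are
\begin{equation}\label{weights}
a_i=\frac{4C\,u_i^{3/2}\,o(u_i)\,[1+\beta z(u_i)]}{u_i+u_*}\prod_{j\ne i}\frac{u_j+u_i}{u_j-u_i}.
\end{equation}

For $s=s_c+y^2$ the variable $u$ is imaginary. There $|b|=1$, $|o|^2=w$ and $z=e^{-i\varphi}$, with $0<\varphi<\pi$ and $|d\varphi|=2u_*\,dy/(y^2+u_*^2)$. Hence
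\[
\frac1\pi\int_{s_c}^\infty\frac{|h|^2}{w}\,ds
=\frac{2C^2}{\pi}\int_0^\infty\frac{|1+\beta z|^2}{y^2+u_*^2}\,dy
=\frac{C^2}{u_*}(1+\beta^2).
\]
With this, (\ref{main}) gives $|R-\hat R|\le\delta$, where
\begin{equation}\label{delta}
\delta^2=\delta_0^2\,(1+\beta^2)+\frac\chi\pi\int_{t_+}^{s_c}\frac{h^2\tau}{w}\,ds,
\qquad
\delta_0=\sqrt\chi\;\frac{2u_*\,b(u_*)}{o(u_*)}.
\end{equation}
Up to this point nothing has been assumed about the size of $\tau$.

The choice $s_c=t_+$, $\beta=0$ reproduces the standard bound. To see this, note that in this case $A(z)=o(u)\sqrt{u/u_*}\,(u+u_*)\,zF_1$ is analytic in the unit disc, and its mean square on the boundary is at most $\chi$. Its value at the origin is $R\,o(u_*)/(2u_*)$. The function $A$ differs from the interpolant of least norm by $b$ times an analytic function, and the two parts are orthogonal. The half-width for $R$ is therefore $\delta_0\sqrt{1-\chi_{\rm DM}/\chi}$, where $\chi_{\rm DM}$ is the squared norm of that interpolant \cite{DM,MSV}. For the central values used below, the cubic polynomial through the four points already has a squared norm below $0.1\chi$. We omit the square root in the comparison, which changes it by at most 5\%.

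For the evaluation we take $m_B=5.280$, $m_{B^*}=5.325$ and $m_\pi=0.138$ GeV, and
\[
t_i=0,\ 19,\ 23.5,\ 26.4\ {\rm GeV}^2 .
\]
The first point is the one used in \cite{KL}. The others span the region covered by lattice calculations. We use $\chi=6.25\times10^{-4}$ GeV$^{-2}$. The lattice result is $(4.45\pm1.16)\times10^{-4}$ GeV$^{-2}$ \cite{MSV}, and perturbative values are $(5\text{--}7)\times10^{-4}$ GeV$^{-2}$ before the pole is removed \cite{BCL,LSY}. All half-widths scale with $\sqrt\chi$, so their ratios do not depend on this choice.

We also need an upper limit on $\tau$. With $s_c=36$ GeV$^2$ and $\omega^2=k^2+m_\pi^2$ we \emph{assume}
\begin{equation}\label{hyp}
\tau(s)\le\kappa\,\epsilon(s),\qquad
\epsilon(s)=\frac{k^6/\omega^2}{(k^6/\omega^2)_{s=s_c}},\qquad t_+<s<s_c,
\end{equation}
with $\kappa=1$ as the reference value. Only the weighted average in (\ref{delta}) has to satisfy this limit.

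The following estimate motivates (\ref{hyp}) but does not prove it. At lowest order in the heavy quark and chiral expansions, the P waves are the Born terms of the static model \cite{CL}. For $I=1/2$ and light angular momentum $j=1/2,\,3/2$ the phase shifts are
\[
\delta_{1/2}=4\delta_{3/2}=-\frac{\hat g^2k^3}{3\pi f_\pi^2\,\omega}.
\]
The $B\pi$ state contains these two waves with probabilities $1/3$ and $2/3$. This gives $\tau\simeq\hat g^4k^6/(24\pi^2f_\pi^4\omega^2)$, or $0.92\,k^6/\omega^2$ in GeV units for $\hat g=0.5$. Our limit, $\epsilon=5.36\,k^6/\omega^2$, is about six times larger. It reaches 0.54 at 5.9 GeV and the unitarity limit at 6 GeV, which leaves room for a radial excitation in that region.

\begin{table}[t]\begin{center}
\caption{Ingredients of (\ref{delta}) in GeV units, for $\kappa=1$. The rows with $s_c=t_+$ are the standard dispersive bound.}
\begin{tabular}{|c|cc|cccc|c|}
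\hline
 & $s_c$ & $\beta$ & $u_*$ & $10^3\,b(u_*)$ & $10^4\,o(u_*)$ & $\delta_0$ & $\delta$\\
\hline
$B\to\pi$ & $t_+$ & 0 & 0.9995 & 39.81 & 0.4078 & 48.8 & 48.8\\
$B\to\pi$ & 36 & 5.5 & 2.7648 & 0.5065 & 3.375 & 0.2075 & 2.71\\
\hline
$B\to K$ & $t_+$ & 0 & 2.0071 & 11.20 & 1.376 & 8.16 & 8.16\\
$B\to K$ & 36 & 1 & 2.5841 & 3.691 & 3.300 & 1.445 & 2.88\\
\hline
\end{tabular}\end{center}
\end{table}

\begin{table}[t]\begin{center}
\caption{The integrand $Y$ in GeV$^4$ at $\theta=l\pi/16$. It vanishes at $\theta=0$.}
\begin{tabular}{|c|cccccccc|c|}
\hline
$l$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & $\int Y d\theta$\\
\hline
$B\to\pi$ & 6.80 & 14.94 & 2.94 & 0.21 & 1.99 & 2.12 & 1.25 & 0.52 & 5.99\\
$B\to K$ & 0.35 & 3.24 & 6.70 & 6.28 & 3.28 & 0.97 & 0.13 & 0 & 4.11\\
\hline
\end{tabular}\end{center}
\end{table}

We choose $\beta=5.5$, which is close to the minimum of $\delta$. The ingredients of (\ref{delta}) are listed in Table 1. In the remaining integral we substitute $s=t_++u_+^2\sin^2\theta$. The integrand $Y=(\chi h^2\epsilon/\pi w)\,ds/d\theta$ is then smooth. It is given in Table 2 together with its trapezoidal sum. We find
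\begin{equation}\label{dpi}
|R-\hat R|\le\sqrt{1.35+5.99\,\kappa}\ {\rm GeV}^2 .
\end{equation}
For $\kappa=1$ this is 2.7 GeV$^2$. The standard bound gives 48.8 GeV$^2$ from the same points and the same $\chi$, so the gain is a factor of 18. Much of the gain survives a far weaker assumption. For $\kappa=10$, about 60 times the chiral estimate, the half-width is 7.8 GeV$^2$.

The two bounds also behave differently in the chiral limit. Let $m_\pi$ and $m_{B^*}-m_B$ go to zero in fixed proportion, with the $t_i$ fixed. For $s_c=t_+$ both $u_*$ and $u_-$ scale like $m_\pi^{1/2}$, so $o(u_*)\propto m_\pi^{3/2}$ and the standard half-width diverges like $1/m_\pi$. For fixed $s_c>t_+$ the kernel has a finite limit and $\epsilon/w\propto k^3/\omega^2$ stays bounded. Under (\ref{hyp}) our half-width therefore remains finite.

We now turn to the centre of the interval. From (\ref{weights}),
\[
a_i=-5.066,\ \ 21.852,\ \ -24.327,\ \ 7.532\ {\rm GeV}^2 .
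\]
For $F_1(0)$ we take the light-cone sum rule value quoted in \cite{MSV}. At the other three points we use the lattice average \cite{FLAG}, which is published in the form \cite{BCL}
\begin{equation}\label{bcl}
F_1(s)=\frac{c_0+c_1(\zeta-\zeta^3/3)+c_2(\zeta^2+2\zeta^3/3)}{1-s/t_*},\qquad
\zeta=\frac{\sqrt{t_+-s}-\sqrt{t_+-\bar t}}{\sqrt{t_+-s}+\sqrt{t_+-\bar t}},
\end{equation}
with $\bar t=(m_B+m_\pi)(\sqrt{m_B}-\sqrt{m_\pi})^2$. Formula (\ref{bcl}) only supplies three values and their covariance inside the lattice region. We do not continue it to the pole.

\begin{table}[t]\begin{center}
\caption{Form factor input with correlation coefficients $\rho_{mn}$. The $c_n$ and $\rho_{mn}$ are quoted from memory of the $N_f=2+1$ averages in \cite{FLAG} and should be checked there before reuse. No half-width $\delta$ depends on this table.}
{\small
\begin{tabular}{|c|c|ccc|ccc|}
\hline
 & $F_1(0)$ & $c_0$ & $c_1$ & $c_2$ & $\rho_{01}$ & $\rho_{02}$ & $\rho_{12}$\\
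\hline
$\pi$ & 0.28(3) & 0.423(21) & $-0.507(93)$ & $-0.75(34)$ & $-0.005$ & $-0.075$ & 0.498\\
$K$ & 0.332(12) & 0.471(14) & $-0.74(16)$ & 0.32(71) & 0.513 & 0.128 & 0.668\\
\hline
\end{tabular}}\end{center}
\end{table}

With the input of Table 3 we obtain, in GeV$^2$,
\[
\hat R=33.37c_0-11.59c_1+5.22c_2-5.07F_1(0)=14.7\pm1.7 .
\]
For $f_{B^*}=186(7)$ MeV \cite{LMS} and $\kappa=1$ this gives
\begin{equation}\label{gpi}
g_{B^*B\pi}=14.8\pm1.8\pm2.7,\qquad \hat g=0.36\pm0.04\pm0.07 .
\end{equation}
The first error is one standard deviation of the input. The second is the largest shift that all higher states together can produce.

Table 4 compares (\ref{gpi}) with other results. The sum rule values lie at the lower end of our interval. The direct lattice values lie above its upper end, by 1.2 and 1.5 standard deviations. The comparison can also be made without assuming (\ref{hyp}). If the central values of \cite{RBC} and of Table 3 were both exact, then $R-\hat R=7.9$ GeV$^2$. By (\ref{delta}), the weighted average of $\tau/\epsilon$ would then have to be at least 10. A lattice calculation of P-wave $B\pi$ scattering could test this.

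\begin{table}[t]\begin{center}
\caption{$g_{B^*B\pi}$ in the normalization (\ref{res}). Static results are converted from $\hat g$ without $1/m_b$ corrections.}
\begin{tabular}{|cl|c|}
\hline
Reference & Method & $g_{B^*B\pi}$\\
\hline
\cite{KL} & single pole & 11.1\\
\cite{LSY} & various parametrizations of BaBar data & 11--28\\
\cite{KMWW} & light-cone sum rule & $12.1^{+2.3}_{-1.9}$\\
\cite{Wang} & light-cone sum rule, static limit & $12.2\pm1.6$\\
\cite{ALPHA} & lattice, static limit & $20.0\pm1.2$\\
\cite{RBC} & lattice, physical $b$ mass & $22.8\pm3.1$\\
this work & Eq.~(\ref{delta}), $\kappa=1$ & $14.8\pm1.8\pm2.7$\\
\hline
\end{tabular}\end{center}
\end{table}

\section{The $B\to K$ form factor and the limit of many colours}

First we consider $B\to K$. The current is now $\bar s\gamma^\mu b$, the pole is the $B_s^*$, the scattering state has $I=0$, and $n_I=2$. We work in the isospin limit and neglect the Zweig-suppressed $B_s\pi\pi$ channel, whose cut begins below the $BK$ threshold. The standard bound needs the same approximation here, whereas none is needed for $B\to\pi$ \cite{Gub}. The derivation of (\ref{main}) and (\ref{delta}) is then unchanged.

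We take $m_K=0.495$ GeV, $m_{B_s^*}=5.415$ GeV, the same $\chi$ and $s_c$, and
\[
t_i=0,\ 17,\ 20,\ 22.8\ {\rm GeV}^2,\qquad\beta=1 .
\]
We assume (\ref{hyp}) with kaon kinematics. For $\kappa=1$ it allows $\tau=0.18$ at 5.90 GeV and $\tau=0.48$ at 5.95 GeV, so it excludes a strong P-wave resonance well below 6 GeV. Tables 1 and 2 give
\begin{equation}\label{dK}
|R-\hat R|\le\sqrt{4.18+4.11\,\kappa}\ {\rm GeV}^2 .
\end{equation}
For $\kappa=1$ this is 2.9 GeV$^2$, against 8.2 GeV$^2$ for the standard bound. The gain is smaller than for the pion because the pole is further from threshold and the interval $(t_+,s_c)$ is shorter.

The weights are $a_i=-33.24,\ 315.62,\ -429.97,\ 147.65$ GeV$^2$. We take $F_1(0)$ from \cite{HPQCD}, which is independent of the $N_f=2+1$ average used at the other points. In GeV$^2$,
\[
\hat R=62.44c_0-5.48c_1+3.95c_2-33.24F_1(0)=23.7\pm2.5 .
\]
With $f_{B_s^*}=223(5)$ MeV \cite{LMS} and $\kappa=1$ we obtain
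\begin{equation}\label{gK}
g_{B_s^*BK}=19.6\pm2.1\pm2.4 .
\end{equation}
The lower end of the interval for the residue is $20.8\pm2.5$ GeV$^2$, twice the pole-dominance value $t_*F_1(0)=9.7$ GeV$^2$. The couplings 11.7 of \cite{KL} and $10.6\pm1.7$ of \cite{CRB} both lie below (\ref{gK}). The near equality of the pion and kaon couplings found in \cite{KL} remains possible within the errors.

The weights alternate in sign, so the input errors depend strongly on the correlations in Table 3. These come from three-parameter fits, and we have taken them at face value. An additional uncorrelated error of 1\% on each of the three large-$s$ values would add an error of 0.9 GeV$^2$ to $\hat R$ for the pion, but of 9 GeV$^2$ for the kaon. The result (\ref{gK}) is therefore less robust than (\ref{gpi}).

Next we return to the pion and let the number of colours $N$ go to infinity, with $m_\pi=0$. In this limit factorization is exact and all mesons are narrow, and the model of \cite{KL} keeps the first term of an infinite sum of poles. Up to one subtraction in the first sum,
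\begin{equation}\label{poles}
F_1(s)=\sum_{r\ge0}\frac{g_rf_rm_r}{m_r^2-s},\qquad
\chi=\sum_{r\ge1}\frac{f_r^2}{m_r^4},
\end{equation}
where $r$ labels the $1^-$ mesons and $r=0$ is the $B^*$. Since $\chi\propto N$ while $R$ is of order one, the standard bound becomes empty.

Here the cross section is limited by current algebra. The Adler--Weisberger sum rule, which assumes an unsubtracted dispersion relation for the isospin-odd forward amplitude, reads \cite{CP}
\begin{equation}\label{AW}
1=\frac{f_\pi^2}{\pi}\int\frac{ds}{s-m_B^2}\,\big[\sigma(\pi^-B^+)-\sigma(\pi^+B^+)\big].
\end{equation}
For massless pions the $B^*$ lies above threshold and is part of the integral. At large $N$ the exotic $\pi^+B^+$ term drops out, and every remaining contribution is positive \cite{CP}.

A vector meson has the partial width $\Gamma_r=g_r^2k^3/(6\pi m_r^2)$ and contributes $\sigma=12\pi^2m_r\Gamma_r\,\delta(s-m_r^2)/k^2$. Since $m_r^2-m_B^2=2m_rk$, it adds $f_\pi^2g_r^2/m_r^2$ to the right-hand side of (\ref{AW}). Hence
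\begin{equation}\label{budget}
\sum_{r\ge0}\frac{g_r^2}{m_r^2}\le\frac1{f_\pi^2}.
\end{equation}

We now use a kernel that is real on the whole cut, $h(s)=\sum_ia_i/(s-t_i)$, with $h(t_*)=1$ and $\sum_ia_i=0$. The second condition removes the subtraction constant, and (\ref{poles}) gives
\[
\hat R-R=\sum_{r\ge1}m_r^4\,h(m_r^2)\;\frac{g_r}{m_r}\;\frac{f_r}{m_r^2}.
\]
The Schwarz inequality and (\ref{budget}) then yield
\begin{equation}\label{largeN}
|R-\hat R|\le\frac{\sqrt\chi}{f_\pi}\,\sup_{s\ge m_1^2}|s^2h(s)| .
\end{equation}
The right-hand side is finite as $N\to\infty$, because $f_\pi^2\propto N$. It requires a lower limit on the mass $m_1$ of the first excited vector meson, but no knowledge of any excited-state coupling.

As an example we take $m_1^2\ge34$ GeV$^2$, i.e. $m_1\ge5.83$ GeV, and the four points of section 2. In GeV units we choose
\[
s^2h(s)=C'\,\frac{P(s)}{D(s)},\qquad
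\begin{aligned}P&=s(s-35)(s-63),\\ D&=(s-19)(s-23.5)(s-26.4),\end{aligned}
\]
and $h(t_*)=1$ fixes $C'=10.94$. The difference $D-P=29.1s^2-636.5s-11787.6$ equals 211 at $s=34$ and increases from there. The sum $D+P=2s^3-166.9s^2+3773.5s-11787.6$ has its minimum for $s\ge34$ at $s=39.85$, where it equals 111. Thus $|P/D|\le1$ for $s\ge34$. Inserting the physical $\chi$ and $f_\pi$ in (\ref{largeN}) gives
\begin{equation}\label{dN}
|R-\hat R|\le2.1\ {\rm GeV}^2 .
\end{equation}
At $N=3$ this number has $1/N$ and pion mass corrections that we have not bounded. It does not use (\ref{hyp}), and it is close to the 2.7 GeV$^2$ of section 2.

\section{Summary and Conclusions}

We have replaced the single-pole relation between a form factor and a strong coupling by the inequality (\ref{main}). It follows from analyticity and unitarity, accounts for all higher states, and contains the standard dispersive bound. The kernels (\ref{kernel}) reduce it to a closed expression plus one integral over the low-energy P-wave cross section.

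With the limit (\ref{hyp}) on that cross section, the half-width for the residue falls from 48.8 to 2.7 GeV$^2$ for $B\to\pi$ and from 8.2 to 2.9 GeV$^2$ for $B\to K$. The corresponding couplings are given in (\ref{gpi}) and (\ref{gK}). The new bound stays finite in the chiral limit, where the standard one diverges. For massless pions and large $N$, the bound (\ref{largeN}) controls the whole infinite sum of poles with no assumed limit on the cross section.

The improvement has three limitations. At $N=3$ the numerical gain depends on (\ref{hyp}), which we have motivated but not derived. Our value of $g_{B^*B\pi}$ improves on the parametrization-free extraction from form factors, but it is less precise than the direct lattice calculations. Finally, we have no new result for $g_{B_c^*BD}$, where excited $B_c^*$ states lie below threshold and no low-energy theorem limits $\tau$, nor for the scalar, axial-vector and light vector meson couplings of \cite{KL}. A lattice calculation of P-wave $B\pi$ and $BK$ scattering below 6 GeV would remove the first limitation, and by (\ref{dpi}) and (\ref{dK}) a rough upper limit would suffice.

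\end{document}
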